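\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\goth}{\mathfrak}
\newcommand{\Teich}{\mathsf{Teich}}
\newcommand{\Per}{\operatorname{\mathsf{Per}}}
\newcommand{\Perspace}{\mathbb P\mathsf{er}}
\newcommand{\Pos}{\operatorname{Pos}}
\newcommand{\Kah}{\operatorname{Kah}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\hull}[2]{\langle #1\rangle_{#2}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
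\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\LARGE\bf Monodromy orbits of hyperk\"ahler manifolds\\[2mm]
with marked cohomology classes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\Gamma$ be a finite index subgroup in the isometry group of an indefinite lattice. Verbitsky showed that the $\Gamma$-orbits of positive 2-planes fall into three classes. We find the orbit closure of a tuple of any number of real vectors. Their span $W$ may be degenerate; we assume only that the non-degenerate part of $W^\bot$ is neither zero nor a hyperbolic plane. The closure is given by an explicit group of orthogonal, linear, symplectic or unipotent type. For the period of a hyperk\"ahler manifold with marked cohomology classes, the only non-trivial cases left out are governed by a diagonal flow. We then pass to the Teichm\"uller space. Here the period map no longer commutes with closures, and we find the exact correction when $W$ and the Picard lattice do not span $H^2$. As an application, we describe all orbit closures in the parabolic Teichm\"uller space for $b_2\geq5$.
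\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Orbits of monodromy action: adding cohomology classes}

Let $M$ be a hyperk\"ahler manifold with $b_2\geq 5$, and $\Gamma$ its monodromy group, acting on $V=H^2(M,\R)$. The period of a complex structure is a positive 2-plane $P\subset V$. By a theorem of Verbitsky (\cite[Theorem 2.5]{V3}, correcting \cite{V2}), the orbit $\Gamma P$ is dense, intermediate or closed according to whether the rational vectors of $P$ span a space of dimension 0, 1 or 2. He also proved that the period map commutes with orbit closures (\cite[Theorem 3.1]{V3}).

In applications, the complex structure often comes together with cohomology classes. For rational classes, versions of the trichotomy are due to Bakker and Lehn (\cite[Proposition 3.11]{BL}) and to Amerik and Verbitsky (\cite{AV3}). Sibony, Soldatenkov and Verbitsky (\cite{SSV}) attached one real nef isotropic class $\eta$, in order to study rigid currents (see also \cite{FO}). They treated the case when the space of rational vectors in $\eta^\bot$ is zero or is spanned by a vector of $P$, and left the description of the other orbit closures open (\cite[Section 5.1]{SSV}).

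We extend both theorems of \cite{V3} to any number of real classes. Our first result (Theorem \ref{main}) holds in every signature. Let $x\in V^k$ span a subspace $W$, and assume that $W^\bot/(W\cap W^\bot)$ is neither zero nor of signature $(1,1)$. Then
\[
\overline{\Gamma x}=\Gamma\cdot\overline{Lx},
\]
where the group $L$ is read off from $W$ by the list in Theorem \ref{lie}. For a positive 2-plane this is the trichotomy. In general, the rational vectors of $W$ do not determine the closure. There are further orbits coming from number fields and from rational isotropic subspaces.

Our second result (Theorem \ref{teich}) concerns the Teichm\"uller space. With even one marked class, the period map does not commute with closures (Remark \ref{fail}). The reason is that a marked class can bound the volume of a rational curve, and the class of this curve then survives in every limit. We prove that this is the only obstruction. The main assumption is that the period, the marked classes and the Picard lattice do not span $V$. Without marked classes, it says that the Picard rank is not maximal.

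In the last section we write out the answer for one class. In particular, we find the closure of every orbit in the parabolic Teichm\"uller space, with no restriction on $\eta$ or on the Picard rank (Theorem \ref{parab}).

The signature $(1,1)$ is a true exception (Remark \ref{wild}). Two other cases are not settled here. We do not treat totally isotropic $W^\bot$ of dimension at least 2, which cannot occur when $W$ contains the period of a hyperk\"ahler manifold. In the Teichm\"uller space, we remove the assumption on the Picard lattice only for one parabolic class.

The use of Ratner theory and of horocycles in the K\"ahler cone follows \cite{V2,V3}. Claim \ref{block} extends the computation in \cite[Theorem 2.1]{V3}. For indefinite $W^\bot$ of large dimension, the intermediate subgroups were studied by Sargent (\cite{Sa}). The orthogonal groups over number fields in our list are familiar from real multiplication on K3 surfaces (\cite{Za}).

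\subsection{Preliminaries}\label{prelim}

A {\bf hyperk\"ahler manifold} is a simply connected compact K\"ahler manifold $M$ with $H^{2,0}(M)$ spanned by a symplectic form. We always assume $b_2\geq5$. The BBF form on $V=H^2(M,\R)$ has signature $(3,b_2-3)$ and is written $(\cdot,\cdot)$, with $q(v)=(v,v)$. The {\bf period space} $\Perspace$ is the space of positive oriented 2-planes in $V$.

We denote by $\Teich$ one connected component of the Teichm\"uller space, identified with a component of the moduli space of marked manifolds. For $I\in\Teich$, let $\Kah(I)$ be the K\"ahler cone and $\NS(I)$ the real span of the rational $(1,1)$-classes. A class is {\bf nef} if it lies in $\overline{\Kah(I)}$, and {\bf parabolic} if it is nef, non-zero and isotropic. We use the following facts.

\begin{description}
\item[(T1)] The period map $\Per:\Teich\to\Perspace$ is a surjective local isomorphism. It is equivariant for the {\bf monodromy group} $\Gamma$, which has finite index in $O(H^2(M,\Z))$ (\cite{V1,Ma}).
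\item[(T2)] The K\"ahler classes form an open subset in the bundle of real $(1,1)$-classes over $\Teich$ (Kodaira--Spencer stability).
\item[(T3)] There is a $\Gamma$-invariant set $\Delta=-\Delta\subset H^2(M,\Z)$ of {\bf MBM classes}, whose squares are negative and bounded, with the following property. The map $I\mapsto\Kah(I)$ is a bijection from $\Per^{-1}(P)$ to the set of chambers into which the hyperplanes $z^\bot$, $z\in\Delta\cap P^\bot$, cut the {\bf positive cone} $\Pos(P)$. This cone is one of the two components of $\{v\in P^\bot\mid q(v)>0\}$. See \cite[Proposition 5.14]{Ma}, \cite[Theorem 1.19]{AV1} and, for boundedness, \cite{AV2}.
\end{description}

Let $\Delta_+(I)$ be the set of MBM classes of type $(1,1)$ which are positive on $\Kah(I)$. Since the squares are bounded, the hyperplanes in (T3) are locally finite in $\Pos(P)$. In particular, each vector of $\Pos(P)$ is positive on all but finitely many elements of $\Delta_+(I)$.

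\section{Rational subgroups of $SO(a,b)$ and Ratner theory}

In this section $V_\Z$ is any non-degenerate indefinite lattice of rank $n\geq3$, $V=V_\Z\otimes\R$, and $\Gamma\subset O(V_\Z)$ has finite index. The identity component of $O(V)$ is denoted by $SO^+(V)$. A subspace is {\bf isotropic} if $q$ vanishes on it. We identify $\goth{so}(V)$ with $\Lambda^2V$, so that
\[
(u\wedge v)z=(v,z)u-(u,z)v,\qquad [X,u\wedge v]=Xu\wedge v+u\wedge Xv.
\]
The pointwise stabilizer of a subspace $W$ has Lie algebra $\Lambda^2(W^\bot)$.

\subsection{Galois conjugates of subspaces}

The group $\Aut(\C)$ acts on $V_\C$. For a subspace $A\subset V$ we write $\sigma A$ for $\sigma(A_\C)$. For a number field $K\subset\R$, let $\hull AK$ be the smallest subspace defined over $K$ which contains $A$. Its complexification is the sum of the $\sigma A$ with $\sigma\in\Aut(\C/K)$. We use the same notation in $\Lambda^2V$. Note that $\hull{W^\bot}\Q=S^\bot$, where $S$ is the span of the rational vectors of $W$.

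\begin{claim}\label{field}
Let $A,B\subset V$ be subspaces with $\hull A\Q\not\perp B$. Then the automorphisms $\sigma$ with $\sigma A\not\perp B$ generate $\Aut(\C/K)$ for a number field $K=K(A,B)\subset\R$. If $\sigma$ and $\tau$ differ on $K$, then $\sigma\hull AK\perp\tau\hull BK$.
\end{claim}

\begin{proof}
Let $\mathcal G$ be the group they generate, and $A_1,B_1$ the sums of the $\mathcal G$-conjugates of $A,B$. Then $\sigma A_1\not\perp\tau B_1$ if and only if $\sigma\mathcal G=\tau\mathcal G$. Hence $\mathcal G$ has index at most $n$ and is the stabilizer of $A_1$. So the field of definition $K$ of $A_1$ is a number field, and $\mathcal G=\Aut(\C/K)$. If $\sigma$ is one of the generators and $c$ is complex conjugation, then $\sigma c$ is also a generator. Thus $c\in\mathcal G$ and $K\subset\R$.
\end{proof}

\begin{claim}\label{block}
Let $\goth l\subset\Lambda^2V_\C$ be a Lie subalgebra containing $\Lambda^2N_0$, where $N_0\subset V_\C$ is non-degenerate of dimension 3. Then there is an $\goth l$-invariant subspace $F'\supset N_0$ with $\Lambda^2F'\subset\goth l$. Every $\goth l$-invariant subspace contains $F'$ or is orthogonal to it.
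\end{claim}

\begin{proof}
Decomposing $\goth l$ as a $\Lambda^2N_0$-module, we get
\[
\goth l=\Lambda^2N_0\oplus(N_0\wedge A)\oplus\goth c,\qquad A\subset N_0^\bot,\quad\goth c\subset\Lambda^2(N_0^\bot).
\]
The inclusion $[\goth c,N_0\wedge A]\subset\goth l$ gives $\goth cA\subset A$. The identity $[m\wedge a,m\wedge a']=-q(m)\,a\wedge a'$, for $m\in N_0$ and $a,a'\in A$, gives $\Lambda^2A\subset\goth l$. So we may take $F'=N_0\oplus A$.

Let $Z$ be invariant, and $z\in Z$ not orthogonal to $F'$. Then $Z$ contains the hyperplane $\Lambda^2F'\cdot z=F'\cap z^\bot$ of $F'$. Since $\dim(N_0\cap z^\bot)\geq2$, some $z'\in N_0\cap z^\bot$ defines a different hyperplane $F'\cap z'^\bot$. It also lies in $Z$, so $Z\supset F'$.
\end{proof}

\subsection{Rational Lie subalgebras containing a stabilizer}

\begin{definition}
A subspace $N\subset V$ with radical $R=N\cap N^\bot$ is {\bf admissible} if $N/R$ is non-zero and is not of signature $(1,1)$. For such $N$ we put
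\[
\goth h=\Lambda^2N\ \text{ if $N$ is indefinite},\qquad
\goth h=R\wedge N\ \text{ if $N$ is semidefinite}.
\]
\end{definition}

The ideal $R\wedge N\subset\Lambda^2N$ consists of nilpotent operators, and the quotient is $\goth{so}(N/R)$. Therefore the connected group $H$ with Lie algebra $\goth h$ is generated by unipotent one-parameter subgroups, and it is cocompact in the pointwise stabilizer of $N^\bot$.

If $E\subset F$ are subspaces and $E$ is isotropic, then $E\wedge F$ is a Lie algebra preserving $E$. Its quotient by the ideal $\Lambda^2E$ is $E\otimes(F/E)$. We denote by $(E\wedge F)_0$ the kernel of the trace on $E$, which is the map $e\wedge f\mapsto(e,f)$.

\begin{theorem}\label{lie}
Let $N$ be admissible, and $\goth l$ the smallest rational Lie subalgebra of $\goth{so}(V)$ containing $\goth h$. Then exactly one of the following holds.
\begin{description}
\item[(i) Orthogonal type.] $N$ is indefinite, or $\hull R\Q$ is not isotropic. Put $K=K(N,N)$ and $F=\hull NK$. Then
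\[
\goth l_\C=\sum_\sigma\Lambda^2(\sigma F).
\]
Moreover $r\,[K:\Q]\leq n$, where $r=\dim N/R$ if $N$ is indefinite, and $r=\dim N/R+2$ otherwise.

\item[(ii) Unipotent type.] $N$ is semidefinite and orthogonal to $\hull R\Q$. Then $\goth l=\goth m+[\goth m,\goth m]$, where $\goth m=\hull{R\wedge N}\Q$.

\item[(iii) Linear and symplectic types.] $N$ is semidefinite, and $\hull R\Q$ is isotropic but not orthogonal to $N$. Put $K=K(R,N)$, $E=\hull RK$ and $F=\hull NK$. Then
\[
\goth l_\C=\sum_\sigma\sigma\goth p+\sum_{\sigma F\not\perp\tau F}\sigma E\wedge\tau E,
\]
where $\goth p$ is as follows. A {\bf symplectic quotient} is a complex vector space $Q$ with an alternating form $\beta$, possibly degenerate, and surjections $\pi:E_\C\to Q$, $\pi':(F/E)_\C\to Q$, such that $(e,f)=\beta(\pi e,\pi'f)$ and $\pi(\sigma R)=\pi'(\sigma N)$ is a line for each $\sigma\in\Aut(\C/K)$. If there is none, $\goth p=(E\wedge F)_0\otimes\C$. Otherwise $\goth p$ is the preimage of $\Sym^2Q$ under $\pi\otimes\pi':(E\wedge F)_\C\to Q\otimes Q$, for a symplectic quotient of maximal dimension.
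\end{description}
\end{theorem}

\begin{proof}
We complexify all spaces. Then $\goth l$ is generated by the $\sigma\goth h$.

{\bf Step 1: unipotent type.} Let $E=\hull R\Q$. In case (ii) the rational space $E^\bot$ contains $R$, so $E$ is isotropic. This shows that the three cases are exclusive. The algebra $\goth h$ lies in the rational two-step nilpotent algebra $E\wedge E^\bot$, which proves (ii).

{\bf Step 2: orthogonal type.} We first find a non-degenerate 3-space $N_0$ with $\Lambda^2N_0\subset\goth l$. If $N$ is indefinite, any non-degenerate 3-space in $N$ will do. Otherwise $R\not\perp\sigma R$ for some $\sigma$. Choose $\eta\in R$ and $\eta'\in\sigma R$ with $(\eta,\eta')=1$, and non-isotropic vectors $v\in N$, $v'\in\sigma N$. Adding a multiple of $\eta$ to $v$ and of $\eta'$ to $v'$, we make $v,v'$ orthogonal to $\eta,\eta'$. For $X=\eta\wedge v$ and $X'=\eta'\wedge v'$ one has
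\[
[X',[X',X]]=2(v,v')X'-q(v')\,\eta'\wedge v,\qquad
[X,\eta'\wedge v]=q(v)\,\eta'\wedge\eta.
\]
So we may take $N_0=\Span(\eta,v,\eta')$.

Let $F'$ be given by Claim \ref{block}. In both cases $N\subset N_0+\goth hN_0\subset F'$. The rank of $q$ on $F'$ is at least $r$, since in the second case $F'$ also contains $\eta'$. If $\sigma N\not\perp N$, then $\sigma F'$ is invariant and not orthogonal to $F'$, hence equal to it. Thus $F'$ is defined over $K$, and $F\subset F'$.

It follows that $\goth l\supset\sum\Lambda^2(\sigma F)$. By Claim \ref{field}, distinct summands commute. So this sum is a rational subalgebra containing $\goth h$, and it equals $\goth l$. Now $F$ is invariant, and $F=F'$ by Claim \ref{block}. Its $[K:\Q]$ conjugates are pairwise orthogonal, which gives the inequality.

{\bf Step 3: the action on $E$.} From now on we are in case (iii). Define $\goth p\subset(E\wedge F)_0$ as the subalgebra generated by the $\sigma\goth h$ with $\sigma\in\Aut(\C/K)$. Let $J$ be the corresponding connected complex group.

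Let $Z\subset E$ be the $\goth p$-submodule generated by $R$. If $\sigma R\not\perp N$, the submodule $\sigma Z$ contains $\goth h\cdot\sigma R=R$, so $\sigma Z=Z$. Hence $Z$ is defined over $K$ and $Z=E$. A submodule of $E$ not orthogonal to $F$ is not orthogonal to some $\sigma N$, $\sigma\in\Aut(\C/K)$. It then contains $\sigma R$, and so equals $E$.

Put $E_0=E\cap F^\bot$. We have shown that $Y=E/E_0$ is irreducible. Since $R\not\perp F$ and $N\not\perp E$, the image $\goth s\subset\goth{sl}(Y)$ of $\goth p$ contains an operator of rank one. By a classical theorem (\cite{GQS}), an irreducible subalgebra of $\goth{sl}(Y)$ with this property is $\goth{sl}(Y)$ or $\goth{sp}(Y)$.

{\bf Step 4: $\goth p$ contains $\Lambda^2E$.} Let $\mathcal X$ be the set of elements of $\goth p$ of the form $e\wedge v$ with
\[
e\in E\setminus F^\bot,\quad v\in F\setminus E^\bot,\quad(e,v)=0,\quad q(v)\neq0.
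\]
It is $J$-invariant and its span contains the generators of $\goth p$, so it spans $\goth p$. The trace form of $\goth s$ is non-degenerate. Hence for each $X=e\wedge v\in\mathcal X$ there is $X'=e'\wedge v'\in\mathcal X$ with $c=(e,v')(e',v)\neq0$. We compute
\begin{equation}\label{ad2}
[X,[X,X']]=-2cX+(e,v')\,q(v)\,e\wedge e'.
\end{equation}
Thus $e\wedge e'\in\goth p$. The same applies to $gX$ and $g'X'$ for $g,g'\in J$ near the identity. By analyticity, $ge\wedge g'e'\in\goth p$ for all $g,g'\in J$. Each of the orbits $Je$, $Je'$ spans $E$ by Step 3, so $\Lambda^2E\subset\goth p$. Formula \eqref{ad2} also shows that $\bar{\goth p}=\goth p/\Lambda^2E$ is perfect.

{\bf Step 5: the algebra $\goth p$.} Put $\bar F=F/E$. The bracket on $E\otimes\bar F$ is
\[
[e\otimes f,e'\otimes f']=(e',f)\,e\otimes f'-(e,f')\,e'\otimes f.
\]
The kernel of $\bar{\goth p}\to\goth s$ is nilpotent, and by Levi's theorem we may regard $\goth s$ as a subalgebra of $\bar{\goth p}$. As $\goth s$-modules, $E=Y\oplus E_0$ and $\bar F=Y^*\oplus F_0$. Here $F_0$ is the annihilator of $E$, and $E_0,F_0$ are trivial modules. Comparing isotypic components gives $\goth s\subset Y\otimes Y^*$ and
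\[
\bar{\goth p}=\goth s\oplus\goth n_1\oplus\goth n_2,\qquad
\goth n_1\subset (Y\otimes F_0)\oplus (E_0\otimes Y^*),\quad
\goth n_2\subset E_0\otimes F_0.
\]
Since $\goth n_2$ is central and $\bar{\goth p}$ is perfect, $\goth n_2=[\goth n_1,\goth n_1]$. The conjugates of $R$ and $N$ over $K$ span $E$ and $F$, so
\begin{equation}\label{full}
\bar{\goth p}\subset A\otimes B\quad\Longrightarrow\quad A=E,\ B=\bar F
\end{equation}
for subspaces $A\subset E$, $B\subset\bar F$.

Suppose $Y\not\cong Y^*$. Then $\goth s=\goth{sl}(Y)$, $\goth n_1=(Y\otimes F_1)\oplus(E_1\otimes Y^*)$ and $\goth n_2=E_1\otimes F_1$, for some $E_1\subset E_0$, $F_1\subset F_0$. By \eqref{full}, $\goth p=(E\wedge F)_0$.

Otherwise $\goth s=\goth{sp}(Y)$ is spanned by the tensors $y\otimes y^\flat$, where $y\mapsto y^\flat$ is an invariant isomorphism $Y\to Y^*$. There is a subspace $C_0\subset E_0\oplus F_0$ such that $\goth n_1$ is spanned by the $y\otimes f_0+e_0\otimes y^\flat$ with $(e_0,f_0)\in C_0$. The bracket of two such elements is $(y',y^\flat)(e_0\otimes f_0'+e_0'\otimes f_0)$. Therefore $\bar{\goth p}$ is spanned by the $e\otimes f$ with $(e,f)$ in
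\[
C=\{(y+e_0,\ y^\flat+f_0)\mid y\in Y,\ (e_0,f_0)\in C_0\}.
\]
By \eqref{full}, $C$ projects onto $E$ and onto $\bar F$. So $C=\{(e,f)\mid\pi e=\pi'f\}$ for surjections $\pi,\pi'$ onto a space $Q$. Their kernels lie in $E_0$ and $F_0$, so the pairing descends to $Q$. It is alternating, because $(e,f)=0$ on $C$. The span of these $e\otimes f$ contains $\ker\pi\otimes\bar F+E\otimes\ker\pi'$, hence is the preimage of $\Sym^2Q$. For $\sigma\in\Aut(\C/K)$, the inclusion $\sigma\goth h\subset\goth p$ says that $\pi(\sigma R)=\pi'(\sigma N)$ is a line. Thus $Q$ is a symplectic quotient.

Conversely, for any symplectic quotient $Q$, the preimage of $\Sym^2Q$ is a subalgebra of $(E\wedge F)_0$ containing the generators of $\goth p$. Its codimension in $E\wedge F$ is $\binom{\dim Q}2$. So $\goth p$ is the algebra described in (iii).

{\bf Step 6: the other conjugates.} Let $\sigma,\tau$ differ on $K$. By Claim \ref{field},
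\[
[e\wedge v,e'\wedge v']=(v,v')\,e'\wedge e\qquad
\text{for }e\wedge v\in\sigma\mathcal X,\ e'\wedge v'\in\tau\mathcal X.
\]
If $\sigma F\perp\tau F$, all these brackets vanish. If not, then $(v,v')\neq0$ for some pair. Moving it as in Step 4, we get $[\sigma\goth p,\tau\goth p]=\sigma E\wedge\tau E$. So the sum in (iii) lies in $\goth l$. It is a subalgebra, because each $\sigma\goth p$ preserves each $\tau E$ and $\Lambda^2\hull R\Q$ is abelian. Hence it equals $\goth l$.
\end{proof}

\subsection{Ratner theory and orbits of tuples}

We need Ratner's theorems in the following form.

\begin{theorem}[Ratner \cite{Ra}, Shah {\cite[Proposition 3.2]{Sh}}]\label{ratner}\
\begin{description}
\item[(a)] Let $H\subset SO^+(V)$ be generated by unipotent one-parameter subgroups. Let $L$ be the identity component of the group of real points of the smallest algebraic $\Q$-subgroup containing $H$. Then $\overline{\Gamma H}=\Gamma L$.
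\item[(b)] For any unipotent one-parameter subgroup $u_t$ there are $t_j\to+\infty$ and $\gamma_j\in\Gamma$ with $\gamma_ju_{t_j}\to1$.
\end{description}
\end{theorem}

Part (b) holds because a forward unipotent orbit is equidistributed in the closure of the whole orbit. A Lie algebra generated by nilpotent operators is algebraic. So, for the group $H$ of an admissible subspace, the Lie algebra of $L$ is the algebra $\goth l$ of Theorem \ref{lie}.

\begin{theorem}\label{main}
Let $x\in V^k$ span a subspace $W$ such that $N=W^\bot$ is admissible. Let $L$ be the connected group whose Lie algebra is given by Theorem \ref{lie}. Then the closure of $\Gamma x$ in $V^k$ is $\Gamma\cdot\overline{Lx}$ in case (i), and $\Gamma Lx$ in cases (ii) and (iii).
\end{theorem}

\begin{proof}
Since $H$ fixes $x$, Theorem \ref{ratner} gives $\Gamma\cdot\overline{Lx}\subset\overline{\Gamma x}$. Conversely, let $\gamma_jx\to y$. Then $\gamma_j|_W$ converges to a map $f:W\to V$ preserving $q$. For a subspace $Z\subset W$, the kernel of $f|_Z$ lies in the radical of $Z$. If $f|_Z$ is injective, Witt's theorem lets us write $\gamma_j=g_jh_j$, where $g_j$ converges in $O(V)$ and $h_j$ fixes $Z$ pointwise. We pass to subsequences freely.

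{\bf Step 1: case (i).} Take $Z=F^\bot\subset W$. Its radical $F\cap F^\bot$ is orthogonal to all conjugates of $F$. So it lies in the rational subspace $\hull N\Q^\bot\subset W$, on which $\gamma_j$ is eventually constant. Hence $f|_Z$ is injective, and $\gamma_j=g_jh_j$ as above.

The pointwise stabilizer of $Z$ has finitely many components, and its Lie algebra $\Lambda^2F$ lies in $\goth l$. So we may assume $h_j\in L$, and then $\gamma_jL$ converges in $O(V)/L$. The orbit $\Gamma L/L$ is closed and countable, hence discrete. Therefore $\gamma_j\in\gamma L$ for a fixed $\gamma\in\Gamma$, and $y\in\gamma\overline{Lx}$.

{\bf Step 2: cases (ii) and (iii).} Write $W=W_0\oplus R$, and take $Z=W_0$. Then $\gamma_j=g_jh_j$ with $g_j$ bounded and $h_j\in O(W_0^\bot)$. The isotropic subspaces of $W_0^\bot$ of a given dimension form a compact homogeneous space, so we may also assume $h_jR=R$. Then $h_j$ acts on $R^\bot/R=W_0\oplus N/R$ through the compact group $O(N/R)$.

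Let $\xi$ and $\xi'$ generate the top exterior powers of $R$ and $\hull R\Q$, with $\xi'$ integral. Since $R\subset\hull R\Q\subset R^\bot$, we get $\|\gamma_j\xi'\|\leq C\|\gamma_j\xi\|$ for a constant $C$. The left side is bounded away from zero. So $f$ is injective on $R$, and hence on $W$.

Now take $Z=W$. As $H$ is cocompact in the stabilizer of $x$, we can write $\gamma_j=g_jh_j$ with $h_j\in H$ and $g_j\to g$. Then $g\in\overline{\Gamma H}=\Gamma L$ and $y=gx$.
\end{proof}

\begin{corollary}\label{planes}
Let $W$ be a positive $k$-plane with $N=W^\bot$ indefinite of dimension at least 3, and let $F$ be as in Theorem \ref{lie} (i). The closure of $\Gamma W$ in the Grassmannian of positive $k$-planes consists of the planes containing a $\Gamma$-translate of $F^\bot$. If $2k<n$, then $F^\bot$ is the span of the rational vectors of $W$.
\end{corollary}

\begin{proof}
The map from orthonormal frames to planes is proper, and $LW$ is the set of positive $k$-planes containing $F^\bot$. If $2k<n$, the inequality $(n-k)[K:\Q]\leq n$ forces $K=\Q$.
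\end{proof}

For $k=2$ this is the trichotomy of \cite{V3}. The condition $2k<n$ is needed in the last assertion. Indeed, take $V_\Q=\Q(\sqrt2)^3$ with the trace of the form $x_1^2+x_2^2-\sqrt2x_3^2$. Then $V$ is the orthogonal sum of two conjugate 3-spaces, one of them positive. That one has a closed orbit and contains no non-zero rational vectors.

\begin{remark}\label{wild}
Let $V$ have signature $(3,n-3)$, and let $W$ contain a positive 2-plane. Then $N$ is admissible unless it is zero, an isotropic line, or a plane of signature $(1,1)$. If $N=0$, the orbit is closed and discrete.

For signature $(1,1)$, the stabilizer is the diagonalizable group $A=SO^+(N)$, up to finite index. By \cite{Kl}, the points of $(\Gamma\cap SO^+(V))\backslash SO^+(V)$ with non-dense $A$-orbit form a set of full Hausdorff dimension. By Moore's ergodicity theorem, such orbits are nowhere dense. The elements $g$ such that $gAg^{-1}$ lies in a proper $\Q$-subgroup form a countable union of proper subvarieties. So some tuples $gx$ have a nowhere dense orbit in $O(V)x$, although their stabilizer lies in no proper $\Q$-subgroup. Thus Theorem \ref{main} does not extend to this case.

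If $N=\R\eta$ is an isotropic line and $W=W_0\oplus\R\eta$, the limits with $\gamma_j\eta\to0$ come from the limit points of a half-orbit of $SO^+(W_0^\bot)$. This is a flow of the same kind.
\end{remark}

\section{Monodromy action on the Teichm\"uller space with marked classes}

\subsection{Non-Hausdorff points and dominated MBM classes}

We return to the setting of Subsection \ref{prelim}. Fix $I\in\Teich$ and $x\in V^k$, $k\geq0$. Put $P=\Per(I)$, $W=P+\Span(x)$ and $\Delta_+=\Delta_+(I)$.

\begin{definition}
A vector $w$ {\bf dominates} $z\in\Delta_+$ if $(z,\kappa)\leq(w,\kappa)$ for all $\kappa\in\Kah(I)$. Let $D\subset\Delta_+$ be the set of classes dominated by some vector of $W$, and $\Gamma_D\subset\Gamma$ its pointwise stabilizer. In this section we put
\[
W'=W+\Span(D),\qquad N=W'^\bot.
\]
\end{definition}

A class dominated by a vector of $W'$ is dominated by a vector of $W$. In particular, $D=\Delta_+\cap W'$.

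\begin{theorem}\label{teich}
Assume that $W+\NS(I)\neq V$ and that $N$ is not a plane of signature $(1,1)$. Then the closure of $\Gamma(I,x)$ in $\Teich\times V^k$ is
\begin{equation}\label{closure}
\Gamma\cdot\left\{(I',x')\ \Big|\ (\Per(I'),x')\in\overline{\Gamma_D(P,x)},\quad D\subset\Delta_+(I')\right\}.
\end{equation}
If $D=\emptyset$, it is the full preimage of $\overline{\Gamma(P,x)}$.
\end{theorem}

The set $\overline{\Gamma_D(P,x)}$ is explicit whenever $N$ is admissible. Apply Theorem \ref{main} to the tuple formed by an orthonormal basis of $P$, the vectors $x$, and an integral basis of $\Span(D)$. The resulting group $L$ fixes $D$, and $\overline{\Gamma_D(P,x)}=\Gamma_D\cdot\overline{L(P,x)}$.

We reduce Theorem \ref{teich} to a statement about one fibre of the period map.

\begin{proposition}\label{fibre}
Under the same assumptions, let $I_1\in\Per^{-1}(P)$ satisfy $D\subset\Delta_+(I_1)$. Then $(I_1,x)\in\overline{\Gamma(I,x)}$.
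\end{proposition}

\begin{proof}[Proof of Theorem \ref{teich}, given Proposition \ref{fibre}]
{\bf Step 1.} Let $\gamma_j(I,x)\to(I',x')$. By (T2), there are $\omega_j\in\Kah(\gamma_jI)$ converging to some $\omega'\in\Kah(I')$. If $w\in W$ dominates $z\in D$, then
\[
0<(\gamma_jz,\omega_j)\leq(\gamma_jw,\omega_j),
\]
and the right side is bounded. So $\gamma_jz$ has bounded projection to the positive 3-space $\gamma_jP\oplus\R\omega_j$. These spaces converge to a positive 3-space and $q(\gamma_jz)$ is constant, hence the integral vectors $\gamma_jz$ are bounded.

After passing to a subsequence and translating $(I',x')$ by an element of $\Gamma$, we may therefore assume $\gamma_j\in\Gamma_D$. Each $z\in D$ is then orthogonal to $\Per(I')$ and satisfies $(z,\omega')\geq0$. By (T3), $z\in\Delta_+(I')$. So $(I',x')$ lies in \eqref{closure}.

{\bf Step 2.} Conversely, let $\gamma_j(P,x)\to(\Per(I'),x')$ with $\gamma_j\in\Gamma_D$, and let $D\subset\Delta_+(I')$. Choose $I_j\to I'$ with $\Per(I_j)=\gamma_jP$, and $\omega_j\in\Kah(I_j)$ converging to a K\"ahler class of $I'$. For large $j$, the projection of $\omega_j$ to $\Per(I')^\bot$ lies in $\Kah(I')$. Hence $\omega_j$ is positive on $D$, and $D\subset\Delta_+(I_j)$. Proposition \ref{fibre}, applied to $\gamma_j^{-1}I_j$, gives $(I_j,\gamma_jx)\in\overline{\Gamma(I,x)}$. These points converge to $(I',x')$.
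\end{proof}

\subsection{Walls of the K\"ahler cone at a parabolic class}

For a parabolic class $\eta$ of $I$, put $\Delta_\eta=\Delta_+\cap\eta^\bot$. We call $\eta$ {\bf irrational} if the line $\R\eta$ is not rational.

\begin{claim}\label{walls}
There is a finite set $A_\eta\subset\Delta_\eta$ with $\Delta_\eta\subset A_\eta+\R_{\geq0}\eta$. If $\eta$ is irrational, $\Span(\Delta_\eta)$ is negative definite. If $y\in\Pos(P)$ is positive (respectively, non-negative) on $A_\eta$, then $y+s\eta$ is K\"ahler (respectively, nef) for all large $s$.
\end{claim}

\begin{proof}
The space $Z=\Span(\Delta_\eta)$ is rational. It lies in $P^\bot\cap\eta^\bot$, which is negative semidefinite with radical $\R\eta$. If $\eta\notin Z$, then $Z$ is definite and $\Delta_\eta$ is finite, because the squares are bounded. If $\eta\in Z$, then $\R\eta$ is the radical of $Z$, hence rational, and $\Delta_\eta$ has finite image in $Z/\R\eta$. Each fibre is a discrete subset of a line parallel to $\eta$. It is bounded below, since its elements are positive on a K\"ahler class. Let $A_\eta$ consist of the lowest elements of the fibres.

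As $(y,\eta)>0$, the class $y$ has the required sign on all of $\Delta_\eta$. Every other $z\in\Delta_+$ satisfies $(z,\eta)>0$, and all but finitely many satisfy $(z,y)>0$.
\end{proof}

\begin{claim}\label{gordan}
For any finite set $A\subset\Delta_+\setminus D$ there is $v\in N$ positive on $A$. Given also $\eta\in\overline{\Pos(P)}\setminus W'$, one can require $(v,\eta)>0$.
\end{claim}

\begin{proof}
Otherwise, by Gordan's lemma, a non-trivial non-negative combination of these vectors lies in $N^\bot=W'$. It involves some $z\in A$, because $\eta\notin W'$. A multiple of this combination dominates $z$, so $z\in D$. This is a contradiction.
\end{proof}

\subsection{Recurrent horocycles}

\begin{proof}[Proof of Proposition \ref{fibre}]
{\bf Step 1: reduction to recurrence.} Fix $\omega\in\Kah(I_1)$, and put
\[
\Omega=\{h\in SO^+(V)\mid h\text{ fixes $W'$ pointwise},\ h\omega\in\Kah(I)\}.
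\]
It suffices to prove $1\in\overline{\Gamma\Omega}$. Indeed, let $\gamma_jh_j\to1$ with $h_j\in\Omega$. Then $\gamma_j(P,x)\to(P,x)$, and the K\"ahler classes $\gamma_jh_j\omega$ of $\gamma_jI$ converge to $\omega$. By (T2), for large $j$ they are also K\"ahler for the point near $I_1$ with period $\gamma_jP$. By (T3), that point is $\gamma_jI$. So $\gamma_jI\to I_1$.

Theorem \ref{ratner} (b) gives, for any unipotent one-parameter subgroup $u_t$,
\begin{equation}\label{rec}
u_tg\in\overline{\Gamma\Omega}\ \text{ for all large }t\quad\Longrightarrow\quad g\in\overline{\Gamma\Omega}.
\end{equation}
We use $u_t=\exp(t\,v\wedge\eta)$, where $\eta\in N$ is parabolic and $v\in N\cap\eta^\bot$. This group fixes $W'$, preserves $\Pos(P)$, and acts by
\begin{equation}\label{horo}
u_ty=y+t(\eta,y)\,v-\Big(t(v,y)+\tfrac12t^2(\eta,y)\,q(v)\Big)\eta.
\end{equation}
If $v\notin\R\eta$, then $q(v)<0$. In this case, for $y\in\Pos(P)$, the coefficient of $\eta$ tends to $+\infty$ and the ray of $u_ty$ tends to the ray of $\eta$.

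{\bf Step 2: a nef class in $N$.} If $D=\Delta_+$, then $I_1=I$ by (T3). So assume $D\neq\Delta_+$. Then $N$ contains a non-zero nef class. Otherwise, by separation, some $w\in W'$ would be positive on all non-zero nef classes, and its multiples would dominate all of $\Delta_+$.

Choose a non-zero vector $\theta$ orthogonal to $W+\NS(I)$. It lies in $N$ and is orthogonal to $\Delta_+$. By Claim \ref{gordan}, $N\neq\R\theta$. Since $N\subset P^\bot$, two cases remain. Either $N$ has signature $(1,m)$ with $m\geq2$, or $N$ is negative semidefinite and its radical is spanned by a parabolic class.

{\bf Step 3: $N$ has signature $(1,m)$.} We first find a nef class $\kappa\in N\cap\Pos(P)$. If the class from Step 2 has positive square, we take it. Otherwise it is a parabolic class $\eta_0$, and $\eta_0\notin W'$ because $N$ is non-degenerate. By Claim \ref{gordan}, some $v_0\in N$ is positive on $\eta_0$ and on $A_{\eta_0}\setminus D$; it vanishes on $D$. For large $s$, the class $\kappa=v_0+s\eta_0$ lies in $\Pos(P)$, and it is nef by Claim \ref{walls}.

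The walls are locally finite at $\kappa$. Using Claim \ref{gordan}, we perturb $\kappa$ inside $N$ so that all classes of $\Delta_+\setminus D$ are positive on a neighbourhood $O\subset P^\bot$ of $\kappa$, and $\kappa\notin\R\theta$. The line $\kappa+\R\theta$ leaves $\Pos(P)$ at a parabolic class $\eta=\kappa+c\theta\in N$. All classes of $\Delta_+\setminus D$ are positive on the neighbourhood $O+c\theta$ of $\eta$.

Since $m\geq2$, there is $v\in N\cap\eta^\bot$ outside $\R\eta$. By \eqref{horo}, $u_t\omega$ is positive on $\Delta_+\setminus D$ for large $t$. It is positive on $D$, because $u_t$ fixes $D$. So $u_t\in\Omega$ for large $t$, and \eqref{rec} gives $1\in\overline{\Gamma\Omega}$.

{\bf Step 4: $N$ has radical $\R\eta$.} By Claim \ref{gordan}, choose $v\in N$ positive on $A_\eta\setminus D$. For $z\in A_\eta$ we have
\[
(u_t\omega,z)=(\omega,z)+t(\eta,\omega)(v,z).
\]
So $u_t\omega$ is positive on $A_\eta$, hence on $\Delta_\eta$, for all large $t$. Fix such a $t$. If $\theta\in\R\eta$, then $\Delta_\eta=\Delta_+$ and $u_t\in\Omega$.

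Otherwise put $u'_s=\exp(s\,\theta\wedge\eta)$. By \eqref{horo}, the class $u'_su_t\omega$ has the same pairings with $\Delta_+$ as $u_t\omega+c(s)\eta$, where $c(s)\to+\infty$. By Claim \ref{walls}, $u'_su_t\in\Omega$ for large $s$, and \eqref{rec} gives $u_t\in\overline{\Gamma\Omega}$.

In both cases $u_t\in\overline{\Gamma\Omega}$ for all large $t$. By \eqref{rec}, $1\in\overline{\Gamma\Omega}$.
\end{proof}

\section{Applications to hyperk\"ahler geometry: $(1,1)$-classes and the parabolic Teichm\"uller space}

We first write out Theorem \ref{main} for a period and one $(1,1)$-class.

\begin{theorem}\label{one}
Let $P\in\Perspace$, $\alpha\in P^\bot$ and $W=P+\R\alpha$. Let $S$ be the span of the rational vectors of $W$, and $G_S$ the identity component of its pointwise stabilizer. The closure of $\Gamma(P,\alpha)$ in $\Perspace\times V$ is as follows.
\begin{description}
\item[(i)] If $q(\alpha)>0$, the orbit is closed and discrete.
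\item[(ii)] If $\alpha\neq0$ and $E=\hull{\R\alpha}\Q$ is isotropic, the closure is $\Gamma L(P,\alpha)$, where $\goth l=(E\wedge S^\bot)_0$.
\item[(iii)] If $b_2=6$, $q(\alpha)<0$, and $W$ is defined over a real quadratic field and conjugate to $W^\bot$, the closure is $\Gamma\cdot SO^+(W)(P,\alpha)$.
\item[(iv)] In all other cases, apart from $b_2=5$ with $q(\alpha)<0$ (Remark \ref{wild}), the closure is $\Gamma\cdot\overline{G_S(P,\alpha)}$.
\end{description}
\end{theorem}

\begin{proof}
We apply Theorem \ref{main} to $(p_1,p_2,\alpha)$, where $p_1,p_2$ is an oriented orthonormal basis of $P$. Forgetting the basis is a proper map, so it commutes with closures. Put $N=W^\bot$ and $n=b_2$. In (i), $N$ is definite and $L$ is trivial.

Consider (ii). If $E=\R\alpha$, we have the unipotent type with $\goth l=\alpha\wedge S^\bot$. Let $\dim E>1$. Since $W$ is semidefinite, $W\cap E=\R\alpha$. So $\sigma\alpha\not\perp N$ whenever $\sigma\alpha\notin\C\alpha$. These $\sigma$ form the complement of a proper subgroup, hence generate $\Aut(\C)$, and $K=\Q$. The map $N\to E^*$ has rank $\dim E-1$. So a symplectic quotient can exist only if $\dim Q=\dim E=2$, and then it also gives $(E\wedge S^\bot)_0$.

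The remaining cases are of orthogonal type, with $r=n-2$ if $q(\alpha)=0$ and $r=n-3$ if $q(\alpha)<0$. If $K=\Q$, then $L=G_S$. If $K\neq\Q$, the inequality $r[K:\Q]\leq n$ forces $n=6$, $q(\alpha)<0$ and $[K:\Q]=2$. Then $F=N$, and its conjugate is $W$. Conversely, this configuration has $K\neq\Q$. It gives $L=SO^+(W)\times SO^+(N)$, which is case (iii).
\end{proof}

In particular, let $\eta\neq0$ lie on the boundary of $\Pos(P)$. The orbit of $(P,\eta)$ is dense among such pairs if and only if $P+\R\eta$ contains no non-zero rational vector and $\eta$ lies in no rational isotropic subspace.

\begin{remark}\label{fail}
Let $I$ be a very general K3 surface containing a $(-2)$-curve of class $z$. Let $\eta$ be a very general parabolic class orthogonal to $z$, and $\alpha=z+\eta$. Then $S=0$, so the orbit of $(P,\alpha)$ is dense among the pairs with $q(\alpha)=-2$. However, $\alpha$ dominates $z$. By Theorem \ref{teich}, every K3 surface in $\overline{\Gamma(I,\alpha)}$ has a $(-2)$-class of type $(1,1)$. So the period map does not commute with closures.
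\end{remark}

The {\bf parabolic Teichm\"uller space} $\Teich_p\subset\Teich\times V$ is the set of pairs $(I,\eta)$ with $\eta$ parabolic for $I$. Let $\Gamma_I$ be the stabilizer of $I$. It acts as a discrete group of isometries on the hyperbolic space $\mathbb P\Pos(P)$, where $P=\Per(I)$.

\begin{theorem}\label{parab}
Let $b_2\geq5$ and $(I,\eta)\in\Teich_p$. The closure of $\Gamma(I,\eta)$ in $\Teich_p$ is as follows.
\begin{description}
\item[(i)] If the Picard rank is not maximal and $\eta$ is irrational, it is the full preimage of the set $\overline{\Gamma(P,\eta)}$ given by Theorem \ref{one}.
\item[(ii)] If the Picard rank is not maximal and $\R\eta$ is rational, it is
\[
\Gamma\cdot\{(I',\eta)\in\Teich_p\mid\Per(I')\in\exp(\eta\wedge F)P,\ \ \Delta_\eta\subset\Delta_+(I')\},
\]
where $F=\hull{(P+\R\eta+\Span\Delta_\eta)^\bot}\Q$.
\item[(iii)] Let the Picard rank be maximal. If $\eta$ is irrational and $\Gamma_I$ is non-elementary, the closure is $\Gamma\cdot(\{I\}\times C)$, where $C$ is the set of parabolic classes lying over the limit set of $\Gamma_I$. Otherwise the orbit is closed.
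\end{description}
\end{theorem}

\begin{proof}
{\bf Step 1: the set $D$.} A class $z\in\Delta_+$ lies in $D$ if and only if it is dominated by a multiple of $\eta$. Evaluating on the nef class $\eta$, we get $D\subset\Delta_\eta$.

Let $\eta$ be irrational. Let $v$ be the projection of a K\"ahler class $\kappa$ to the definite space $\Span(\Delta_\eta)$. By Claim \ref{walls}, for each $t>0$ the class $\kappa+tv+s\eta$ is K\"ahler when $s$ is large. Its pairing with $\eta$ is constant, and its pairing with $z\in\Delta_\eta$ is $(1+t)(\kappa,z)$. So $D=\emptyset$.

Let $\R\eta$ be rational and $z\in\Delta_\eta$. The group $\Gamma$ contains a lattice in $\exp(\R\,z\wedge\eta)$. Applying it to $-z$, we see that $c\eta-z\in\Delta$ for arbitrarily large $c$. For large $c$ this class lies in $\Delta_+$, so $c\eta$ dominates $z$. Hence $D=\Delta_\eta$.

{\bf Step 2: non-maximal Picard rank.} The space $N=(W+\Span D)^\bot$ has radical $\R\eta$. In case (ii), $W+\NS(I)=P+\NS(I)\neq V$. So (ii) follows from Theorem \ref{teich} and the unipotent case of Theorem \ref{main}. (If $N=\R\eta$, then $N^\bot$ is rational and $\Gamma_D(P,\eta)$ is closed, in agreement with the formula.)

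Case (i) follows from Theorem \ref{teich} unless $W+\NS(I)=V$. In that case we prove Proposition \ref{fibre} directly; the rest of the proof of Theorem \ref{teich} did not use the assumptions. Choose $\theta\neq0$ orthogonal to $P+\NS(I)$. Then $(\theta,\eta)\neq0$, so $\eta+\varepsilon\theta\in\Pos(P)$ for a small $\varepsilon$ of suitable sign. The walls are locally finite there and invariant under translation by $\theta$. Hence all classes of $\Delta_+\setminus\Delta_\eta$ are positive on a neighbourhood of $\eta$.

Choose $v\in N\setminus\R\eta$ positive on the finite set $\Delta_\eta$. This is possible by Claim \ref{gordan}, since $\dim N=b_2-3\geq2$. By \eqref{horo}, $\exp(t\,v\wedge\eta)\in\Omega$ for large $t$, and \eqref{rec} finishes the proof.

{\bf Step 3: maximal Picard rank.} Now $\Gamma P$, and hence $\Gamma I$, is closed and discrete. So it remains to find the closure of $\Gamma_I\eta$. This orbit is closed if $\R\eta$ is rational.

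Let $\eta$ be irrational. The stabilizer $\Gamma_P$ of $P$ acts on $\mathbb P\Pos(P)$ as a lattice whose cusps are rational. So on the geodesic ray from a K\"ahler class to $\eta$ there are points $\omega_j\to[\eta]$, and there are $\gamma_j\in\Gamma_P$, with $\gamma_j\omega_j$ in a fixed compact set. That set meets finitely many chambers, so $\gamma_jI$ is constant along a subsequence. Thus $[\eta]$ is a conical limit point of $\Gamma_I$.

If $\Gamma_I$ is elementary, $\eta$ is an eigenvector of a loxodromic element, and its orbit accumulates only at 0. For a non-elementary discrete group of isometries of real hyperbolic space, the orbit of a vector over a conical limit point is dense in the part of the positive light cone over the limit set. This is a theorem of Dal'bo (\cite{Da}); its assumption on the length spectrum holds by \cite{Ki}. This proves (iii).
\end{proof}

{\small
\begin{thebibliography}{GQS}

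\bibitem[AV1]{AV1} E. Amerik, M. Verbitsky, {\em Rational curves on hyperk\"ahler manifolds}, Int. Math. Res. Not. (2015), 13009--13045.

\bibitem[AV2]{AV2} E. Amerik, M. Verbitsky, {\em Collections of parabolic orbits in homogeneous spaces, homogeneous dynamics and hyperk\"ahler geometry}, arXiv:1604.03927.

\bibitem[AV3]{AV3} E. Amerik, M. Verbitsky, {\em MBM loci in families of hyperk\"ahler manifolds and centers of birational contractions}, arXiv:1804.00463.

\bibitem[BL]{BL} B. Bakker, C. Lehn, {\em A global Torelli theorem for singular symplectic varieties}, J. Eur. Math. Soc. 23 (2021), 949--994.

\bibitem[Da]{Da} F. Dal'bo, {\em Topologie du feuilletage fortement stable}, Ann. Inst. Fourier 50 (2000), 981--993.

\bibitem[FO]{FO} X. Fu, Z. Ouyang, {\em Rigid and nonrigid isotropic nef classes on K3 surfaces}, arXiv:2609.33632.

\bibitem[GQS]{GQS} V. Guillemin, D. Quillen, S. Sternberg, {\em The classification of the irreducible complex algebras of infinite type}, J. Analyse Math. 18 (1967), 107--112.

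\bibitem[Ki]{Ki} I. Kim, {\em Length spectrum in rank one symmetric space is not arithmetic}, Proc. Amer. Math. Soc. 134 (2006), 3691--3696.

\bibitem[Kl]{Kl} D. Kleinbock, {\em Nondense orbits of flows on homogeneous spaces}, Ergodic Theory Dynam. Systems 18 (1998), 373--396.

\bibitem[Ma]{Ma} E. Markman, {\em A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in: Complex and differential geometry, Springer, 2011, 257--322.

\bibitem[Ra]{Ra} M. Ratner, {\em Raghunathan's topological conjecture and distributions of unipotent flows}, Duke Math. J. 63 (1991), 235--280.

\bibitem[Sa]{Sa} O. Sargent, {\em Density of values of linear maps on quadratic surfaces}, arXiv:1111.4428.

\bibitem[Sh]{Sh} N. Shah, {\em Uniformly distributed orbits of certain flows on homogeneous spaces}, Math. Ann. 289 (1991), 315--334.

\bibitem[SSV]{SSV} N. Sibony, A. Soldatenkov, M. Verbitsky, {\em Rigid currents on compact hyperk\"ahler manifolds}, arXiv:2303.11362.

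\bibitem[V1]{V1} M. Verbitsky, {\em Mapping class group and a global Torelli theorem for hyperk\"ahler manifolds}, Duke Math. J. 162 (2013), 2929--2986; erratum, 169 (2020), 1037--1038.

\bibitem[V2]{V2} M. Verbitsky, {\em Ergodic complex structures on hyperk\"ahler manifolds}, Acta Math. 215 (2015), 161--182.

\bibitem[V3]{V3} M. Verbitsky, {\em Ergodic complex structures on hyperk\"ahler manifolds: an erratum}, arXiv:1708.05802.

\bibitem[Za]{Za} Yu. Zarhin, {\em Hodge groups of K3 surfaces}, J. Reine Angew. Math. 341 (1983), 193--220.

\end{thebibliography}
}

\end{document}
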